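\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Spectral edge]{Spectral edge of Parisi's hypercube model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parisi's hypercube model describes a particle on the $n$-dimensional cube in a random uniform magnetic field. Its density of states is known to tend to a $q$-Gaussian law. We prove that there are no outliers: for every symmetric distribution of the flux with $|q|<1$, the spectrum converges almost surely to the support of this law. In particular, the ground state energy converges to $-2/\sqrt{1-q}$. We also determine the norm of a sum of random Pauli strings with no more terms than qubits.
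\end{abstract}

\section{Introduction}
In 1994, Parisi \cite{P} studied arrays of Josephson junctions in high dimension, in a magnetic field whose sign is chosen at random for each coordinate plane. He found that the moments of the hopping matrix are those of the $q$-deformed harmonic oscillator. The model on a single cubic cell was investigated in \cite{MPR, CC}. It has since been used as a model of quantum chaos \cite{JV} and of holography \cite{BJS}.

The moments determine the density of states, but they do not see a vanishing fraction of the eigenvalues. Thus they do not determine the ground state energy. In fact, for small flux and at the sizes accessible to numerics, the ground state is separated from the rest of the spectrum \cite{JV}. To our knowledge, it has remained open whether eigenvalues stay outside the limiting support as the dimension grows. In this paper, we show that they do not.

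\subsection{Hypercube model}
Let $\theta_{ij}$, $1\le i<j\le n$, be i.i.d. real random variables, whose law is symmetric and independent of $n$. Put $\theta_{ji}=-\theta_{ij}$ and assume that
$$q:=\e\cos\theta_{12}\in(-1,1).$$
Let $e_x$, $x\in\{0,1\}^n$, be the standard basis of $\mathbb C^{2^n}$, and let $x^j$ be $x$ with its $j$-th coordinate flipped. The Hamiltonian is
\begin{equation}\label{model}
H=\frac1{\sqrt n}\sum_{j=1}^nX_j,\qquad
X_je_x=\exp\Big(\ii(1-2x_j)\sum_{k<j}\theta_{jk}x_k\Big)e_{x^j}.
\end{equation}
Each $X_j$ is a Hermitian unitary, and all faces parallel to the $(i,j)$-plane carry the same flux. Parisi's choice is $\theta_{ij}=\pm\phi$ with equal probabilities, so that $q=\cos\phi$.

The limiting density of states is the $q$-Gaussian law $\nu$. This is the probability measure which orthogonalizes the polynomials
\begin{equation}\label{hermite}
Q_0=1,\qquad xQ_d(x)=Q_{d+1}(x)+[d]\,Q_{d-1}(x),\qquad [d]=\frac{1-q^d}{1-q}.
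\end{equation}
Its support is $[-E,E]$, where
$$E=\frac2{\sqrt{1-q}};$$
see \cite{ISV, BKS}.

\subsection{Spectral edge}
Our main result is the following.

\begin{thm}\label{main1}
Almost surely, the spectrum of $H$ converges to $[-E,E]$ in the Hausdorff distance. In particular,
$$\lim_{n\to\infty}\la_{\max}(H)=-\lim_{n\to\infty}\la_{\min}(H)=\frac2{\sqrt{1-q}}\quad a.s.$$
\end{thm}

All failure probabilities in the proof are summable, so the models for different $n$ may be coupled in any way.

When $\theta_{ij}\in\{0,\pm\pi\}$, each pair $X_i,X_j$ commutes or anticommutes at random. This is the model of Speicher's central limit theorem \cite{S}, which Biane used in \cite{B}. Theorem \ref{main1} shows that the norm of the sum converges in that theorem too. It also has the following consequence.

\begin{thm}\label{main2}
Let $P_1,\dots,P_n$ be independent uniform Pauli strings on $m$ qubits, where $m=m_n\ge n$ is arbitrary. Then the spectrum of $n^{-1/2}\sum_jP_j$ converges to $[-2,2]$ in probability.
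\end{thm}

\begin{rem}
Chen, Dalzell, Berta, Brand\~ao and Tropp \cite{CDBBT} obtained the edge $2$ for sums of random Pauli strings when the number of terms exceeds a sufficiently large power of the number of qubits. Theorem \ref{main2} concerns the opposite regime. Convergence of norms to $q$-Gaussian limits was recently proved for other matrix models by Caspers and Chen \cite{CaC} and by Davis \cite{D}; see also \cite{BKNPW} for Kikuchi matrices.

The difficulty with \eqref{model} is that it has no random coefficients, and that the number of terms is only the logarithm of the dimension. Moreover, expected moments of order much larger than $n$ are spoiled by rare events. In Speicher's model, for instance, the first $t\sqrt n$ terms commute with probability $e^{-O(t^2n)}$, and then $\|H\|\ge t$.
\end{rem}

The proof is a cavity argument. We remove a small set of directions from $H$ and treat it as a perturbation. Suppose that there is an outlier near $\la>E$. By an operator norm version of the crossing rule for the moments, the second order terms account for only $\la-\sqrt{\la^2-E^2}$ of its energy. The rest must come from first order terms. We show that these are negligible in a suitably chosen state, because the fluxes of the removed directions are independent of the remaining Hamiltonian.

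\begin{rem}
Several standard ideas enter the proof. These are the Feshbach--Schur formula, decoupling by random partitions \cite{V}, the approximation of Wick products by sums over distinct indices \cite{B}, the representation theory of the $q$-oscillator \cite{JSW}, and a special case of the Helton--Howe trace formula \cite{HH}. Estimate \eqref{overlap} is an elementary matrix form of small set expansion for the noise operator. We include the proofs of the forms we need.
\end{rem}

\subsection{Further discussions}
The law of the flux is fixed in Theorem \ref{main1}. At zero flux the largest eigenvalue is $\sqrt n$, and we do not locate the transition when $\phi\to0$ with $n$. We also do not determine the sharp constant on the infinite lattice $\mathbb Z^n$. Its edges split into two families of disjoint cubes, so Theorem \ref{main1} bounds the norm of its hopping matrix by $(2E+o(1))\sqrt n$.

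\section{Absence of outliers}
In this section, we deduce Theorem \ref{main1} from five lemmas, which are proved in \S\ref{lemmas}.

\subsection{Notations}
We always assume that $n$ is large, and we write
$$\ell=\log n,\qquad d_n=\lfloor(\log\ell)^3\rfloor,\qquad [1,n]=\{1,\dots,n\}.$$
Constants $c,C$ may depend on $q$. An event holds \emph{with high probability} if its failure probabilities are summable in $n$. We denote the operator norm by $\|\cdot\|$, the unnormalized Hilbert--Schmidt norm by $\|\cdot\|_2$, and the Hamming distance by $|x-y|$. A Hamming ball of integer radius $r$ has at most $(n+1)^r$ points. For a polynomial $P$, let $|P|$ be the sum of the absolute values of its coefficients.

We define a map $\Phi$ on matrices, a linear map $\Gamma$ on polynomials, and a truncated resolvent by
$$\Phi(A)=\frac1n\sum_{j=1}^nX_jAX_j,\qquad \Gamma Q_d=q^dQ_d,\qquad
g_{\la,\delta}(x)=\frac{\mathbf 1(x\le\la-\delta)}{\la-x}.$$

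\subsection{Some basic properties}
Write $X_j=T_j^++T_j^-$, where $T_j^+$ raises $x_j$ and $T_j^-=(T_j^+)^*$ lowers it. The following facts are immediate from \eqref{model}.
\begin{itemize}
\item For $i\ne j$ and signs $\sigma,\tau$,
\begin{equation}\label{comm}
T_i^\sigma T_j^\tau=e^{\ii\sigma\tau\theta_{ij}}T_j^\tau T_i^\sigma .
\end{equation}
\item The order of the coordinates in \eqref{model} is a choice of gauge. Changing it conjugates all $T_j^\pm$ by a diagonal unitary $\exp(\ii\sum\pm\theta_{jk}x_jx_k)$, where the sum is over the pairs whose order is reversed. If a set $J$ comes first, then the $T_j^\pm$ with $j\in J$ act only on the coordinates in $J$ and involve only fluxes inside $J$.
\item Conjugation by $\exp(\ii t\sum_{j\in S}x_j)$ multiplies $T_j^\tau$, $j\in S$, by $e^{\ii\tau t}$. Hence, if $B=\sum_{j\in S}T_j^\tau Y_j$ and the $Y_j$ act on coordinates outside $S$, then $B+B^*$ has symmetric spectrum and $\|B\|\le\|B+B^*\|$.
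\item Given a vertex $o$, we can write $H=a+a^*$, where $a$ lowers $|x-o|$ by one. Conjugating by $e^{\ii t|x-o|}$ and averaging gives $\|a\|\le\|H\|$.
\end{itemize}

Let $p_d=Q_d/\sqrt{[1]\cdots[d]}$ be the orthonormal polynomials of $\nu$. The classical formula \cite{ISV}
$$Q_d\big(E(w+w^{-1})/2\big)=(E/2)^d\sum_{j=0}^d\binom dj_qw^{d-2j}$$
and the boundedness of the $q$-binomial coefficients give
\begin{equation}\label{growth}
\big|p_d\big(E(w+w^{-1})/2\big)\big|\le C(d+1)w^d,\qquad w\ge1.
\end{equation}

\subsection{Main lemmas}
We first note that an outlier cannot be supported on a small ball.

\begin{lem}\label{ball}
Let $\eta>0$. With high probability, $\langle H\psi,\psi\rangle\le E+\eta$ for all unit vectors $\psi$ supported on a Hamming ball of radius $n^{1/4}$.
\end{lem}

The next lemma is the main step. It will also be used to obtain preliminary norm bounds, so we state it in a more general setting.

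Consider the model on a set $\Omega\subseteq[1,n]$ of $N$ coordinates. Let $S,J\subseteq\Omega$ be disjoint, with $s=|S|\ge1$, and order the coordinates so that $J$ comes first. Fix a sign $\tau$. For $j\in S$, let $Y_j$ be a deterministic contraction which acts on the coordinates in $J$ and satisfies $Y_j(x,y)=0$ for $|x-y|>\ell-1$. Put
$$D_j=T_j^\tau Y_j+(T_j^\tau Y_j)^*,\qquad Z_A=\sum_{j\in A}D_j,\qquad Z=Z_S,\qquad \Lambda=\|Z\|.$$
Then $\|D_j\|\le1$ and $\Lambda=\la_{\max}(Z)$. We define
$$\beta(y)=\max\{\|Z_A\|:A\subseteq S,\ |A|\le y\},$$
and we let $\mu(r)$ be the largest eigenvalue among all compressions of $Z$ to Hamming balls of radius $r$.

\begin{lem}\label{cavity}
Let $\ep=\ell^{-\gamma}$ for a fixed $\gamma\ge2$. Let $2\le K\le\min(s,K')$ and $r_0=\lceil\ep^{-7}K'N/s\rceil$. With probability at least $1-e^{-N\ell^2}$, the following holds. If
\begin{equation}\label{hyp}
\Lambda\ge1,\qquad \mu(r_0)\le(1-\ep)\Lambda,\qquad \beta(s/K)\le\delta:=\ep^{10}\Lambda,
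\end{equation}
then there exist
\begin{itemize}
\item a number $\la\in[(1-\ep)\Lambda,\Lambda]$,
\item a diagonal matrix $V(x)=v\min(1,|x-o|/R)$, where $o$ is a vertex, $0\le v\le2\ep\Lambda$ and $R\ge K'$,
\item a density matrix $\rho$ which is a mixture of eigenvectors of $Z-V$ with eigenvalues at least $\la$,
\end{itemize}
such that
\begin{equation}\label{cav}
p\la\le\beta(s/K')+n^{-2}+\e_I\Tr\Big[\rho\,Z_I\Big(2g_{\la,\delta}(Z-V-Z_I)+\frac{\beta(s/K)}{\delta^2}\Big)Z_I\Big].
\end{equation}
Here $I$ is a uniform subset of $S$ of size $\lfloor s/K\rfloor$, and $p=|I|/s\in[\frac1{2K},\frac1K]$.
\end{lem}

To evaluate the average over $I$, we will use that, for some $0\le p'\le p^2$ and all matrices $B$,
\begin{equation}\label{avg}
\e_I[Z_IBZ_I]=(p-p')\sum_{j\in S}D_jBD_j+p'ZBZ.
\end{equation}

The preliminary bounds are as follows.

\begin{lem}\label{subset}
With high probability, $\|\sum_{j\in S}X_j\|\le\ell^{127}\sqrt{|S|}$ for all $S\subseteq[1,n]$.
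\end{lem}

\begin{lem}\label{wick}
With high probability, for all polynomials $P$ of degree at most $d_n$ and all $1\le d\le d_n$,
$$\|\Phi(P(H))-(\Gamma P)(H)\|\le n^{-1/10}|P|,\qquad |2^{-n}\Tr Q_d(H)|\le n^{-1/10}.$$
\end{lem}

The last lemma is deterministic.

\begin{lem}\label{poly}
Fix $\eta,C_0>0$. Let $E+\eta\le\la\le\ell^{C_0}$ and $\ell^{-C_0}\le\delta\le\ell^{-1}$. There is a polynomial $P$ with $P\ge g_{\la,\delta}$ on $\mathbb R$, $\deg P\le2(\log\ell)^2$ and $|P|\le e^{O((\log\ell)^3)}$, such that
$$\big(\Gamma[P(\cdot-v)]\big)(\la'+v)\le\frac{\la-\sqrt{\la^2-E^2}}2+o(1)$$
for all $0\le v\le2/\ell$ and $\la\le\la'\le\la+1/\ell$. The estimates are uniform in $\la,\la',\delta,v$.
\end{lem}

\subsection{Proof of Theorem \ref{main1}}
By Lemma \ref{wick} and the Borel--Cantelli lemma, the moments of the empirical eigenvalue distribution converge almost surely to those of $\nu$. Since $\nu$ has support $[-E,E]$, it remains to prove that $\|H\|\le E+2\eta$ with high probability, for each fixed $\eta>0$.

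We apply Lemma \ref{cavity} to $Z=\sqrt nH$, with $N=s=n$ and
$$\ep=\ell^{-128},\qquad K=e^{\sqrt\ell},\qquad K'=K^3.$$
Assume that the events of Lemmas \ref{ball}--\ref{wick} hold and that $\|H\|>E+2\eta$. By Lemma \ref{subset}, $\ep\|H\|\le1/\ell$. Since $r_0\le n^{1/4}$, the conditions \eqref{hyp} follow from Lemmas \ref{ball} and \ref{subset}.

We divide $\la,\delta,V,\beta$ by $\sqrt n$, keeping their names, and put $H_I=Z_I/\sqrt n$. Then $\la\ge E+\eta$ and $0\le V\le2/\ell$. The eigenvalues of $H-V$ which occur in $\rho$ lie in $[\la,\la+1/\ell]$. Moreover,
$$\|H_I\|\le\beta(n/K)\le K^{-1/2+o(1)},\qquad \beta(n/K')\le K^{-3/2+o(1)}.$$

Let $P$ be given by Lemma \ref{poly}. The quantities $|P|$, $\delta^{-1}$ and $(C\|H\|)^{\deg P}$ are all at most $K^{o(1)}$. Hence
$$g_{\la,\delta}(H-V-H_I)\le P(H-V-H_I)\le P(H-V)+K^{-1/2+o(1)}.$$
We insert this into \eqref{cav}, use \eqref{avg}, and divide by $p$. This gives
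\begin{equation}\label{sd}
\la\le2\Tr\big[\rho\,\Phi(P(H-V))\big]+o(1).
\end{equation}

The potential $V$ is a function of $|x-o|$ which changes by at most $1/K$ along an edge. Writing $H=a+a^*$, we get
$$\|[X_j,V]\|\le1/K,\qquad \|[H,V]\|\le2\|H\|/K.$$
Define the polynomial $G(y,v)=(\Gamma[P(\cdot-v)])(y)$. Expand $P(H-V)$, move all factors $V$ to the right and out of $\Phi$, and apply Lemma \ref{wick}. We obtain
$$\|\Phi(P(H-V))-G(H,V)\|\le K^{-1+o(1)}.$$
The order of the factors in $G(H,V)$ does not matter at this precision.

If $\psi$ is a unit vector with $(H-V)\psi=\la'\psi$, then $H\psi=(\la'+V)\psi$. The same commutator bound therefore gives
$$\|G(H,V)\psi-G(\la'+V,V)\psi\|\le K^{-1+o(1)}.$$
By Lemma \ref{poly}, \eqref{sd} now implies
$$\la\le\la-\sqrt{\la^2-E^2}+o(1).$$
This contradicts $\la\ge E+\eta$, and Theorem \ref{main1} follows. \qed

\section{Proof of lemmas}\label{lemmas}

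\subsection{Proof of Lemma \ref{ball}}
\begin{proof}
We first recall that a bounded operator $a$ with
\begin{equation}\label{osc}
aa^*-qa^*a=1
\end{equation}
satisfies $\|a+a^*\|\le E$ (cf. \cite{JSW}). The closed span of the spaces $(a^*)^k\ker a$ reduces $a$. On this span, $a^*$ is a direct sum of shifts with weights $\sqrt{[1]},\sqrt{[2]},\dots$, so $a+a^*$ is a direct sum of Jacobi matrices of $\nu$, which have norm $E$.

On the orthogonal complement, $a$ is injective. So is $a^*$: this is clear if $q\ge0$, and if $q<0$ then \eqref{osc} gives $\|a\|\le1$ and $aa^*\ge1+q$. By the polar decomposition, $a^*a$ is unitarily equivalent there to $aa^*=1+qa^*a$. Hence $\|a^*a-E^2/4\|=|q|\,\|a^*a-E^2/4\|$, which forces $a^*a=E^2/4$. This proves the claim.

The matrices $(\cos\theta_{ij}-q)_{i\ne j}$ and $(\sin\theta_{ij})_{i\ne j}$ have independent, bounded, centered entries above the diagonal. With high probability, both have norm at most $C\sqrt n$ \cite[\S4.4]{V}. We work on this event.

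Fix a vertex $o$. Let $B_j=T_j^{\sigma_j}$ with $\sigma_j=2o_j-1$, and let $a=n^{-1/2}\sum_jB_j$. Then $H=a+a^*$, and $\mathcal D=\sum_jB_j^*B_j$ is multiplication by $|x-o|$. By \eqref{comm},
$$aa^*-qa^*a-1=-\frac{1+q}n\mathcal D+\frac1n\sum_{i\ne j}\big(\cos\theta_{ij}-q-\ii\sigma_i\sigma_j\sin\theta_{ij}\big)B_j^*B_i.$$
The matrix of coefficients in the last sum has norm at most $2C\sqrt n$, for every $o$. The right side commutes with $\mathcal D$, and thus has norm $O(r/\sqrt n)$ on $\{\mathcal D\le r\}$.

Let $\alpha_k$ be the squared norm of $a^*$ on $\{\mathcal D=k\}$, with $\alpha_{-1}=0$. For $k\le2n^{1/4}$ we get $\alpha_k\le2+|q|\alpha_{k-1}$, so $\alpha_k\le2/(1-|q|)$.

Suppose that the conclusion fails on our event for arbitrarily large $n$, with vectors $\psi_n$ and corresponding centers $o$. Along a subsequence, $\langle F(a,a^*)\psi_n,\psi_n\rangle$ converges for every noncommutative polynomial $F$. By the estimates above, the GNS representation of the limit gives a bounded operator which satisfies \eqref{osc} and $\|a+a^*\|\ge E+\eta$. This is a contradiction.
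\end{proof}

\subsection{Proof of Lemma \ref{cavity}}
\begin{proof}
\emph{Step 1: the random event.} Fix $I\subseteq S$, a vertex $o$, numbers $v,t\in n^{-1}\mathbb Z\cap[0,n]$, and integers $R,h$ with
\begin{equation}\label{range}
1\le R\le n^2,\qquad \ell^3K'N/s\le h\le n.
\end{equation}
Let $V(x)=v\min(1,|x-o|/R)$, and let $W$ be the spectral projection of $Z-V-Z_I$ for $[t,\infty)$.

We may order the coordinates so that $I$ comes last. This change of gauge commutes with $V$ and all $Y_j$. Then $W$ does not depend on the fluxes involving $I$, and $W(x,y)=0$ unless $x$ and $y$ agree on $I$. Condition on the remaining fluxes, and suppose that
\begin{equation}\label{diag}
\max_xW(x,x)\le(n+1)^{-2h}.
\end{equation}
For $j\in I$, put
$$\omega_j=\|WT_j^\tau Y_jW\|_2^2=\Tr\big[(T_j^\tau)^*WT_j^\tau\cdot Y_jWY_j^*\big].$$
The $(x,y)$ entry of $(T_j^\tau)^*WT_j^\tau$ is either zero (according to $x_j,y_j$) or
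$$W(x^j,y^j)\exp\Big(\ii\tau\sum_{k\notin I}\theta_{jk}(y_k-x_k)\Big).$$
Thus the $\omega_j$, $j\in I$, are conditionally independent. The phase of a nonzero entry has mean $q^{|x-y|}$. By the Cauchy--Schwarz inequality,
$$\e\,\omega_j\le\Big(\sum_{x,y}|W(x,y)|^2q^{2|x-y|}\Big)^{1/2}(\Tr W)^{1/2}.$$
For $|x-y|\le h$, we use $|W(x,y)|^2\le W(x,x)W(y,y)$ and \eqref{diag}. The other terms sum to at most $q^{2h}\Tr W$. Defining $c>0$ by $e^{-2c}=\max(|q|,\frac12)$, we get
\begin{equation}\label{overlap}
\e\,\omega_j\le\big((n+1)^{-h}+q^{2h}\big)^{1/2}\Tr W\le2e^{-2ch}\Tr W.
\end{equation}

Call $j$ \emph{bad} if $\omega_j>e^{-ch}\Tr W$. By Markov's inequality and independence, the probability of more than $s/K'$ bad indices is at most
$$2^s(2e^{-ch})^{s/K'}\le4^Ne^{-c\ell^3N}.$$
There are at most $4^Nn^C$ choices of the parameters. So, with probability at least $1-e^{-N\ell^2}$, every choice which satisfies \eqref{diag} has at most $s/K'$ bad indices. We now work on this event and assume \eqref{hyp}.

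\emph{Step 2: the potential.} The function $\max(\mu(r),(1-\ep)\Lambda)$ increases by $\ep\Lambda$ as $r$ goes from $r_0$ to $N$. This takes at most $2\ell$ doublings, and $\ep\le1/(10\ell)$. Hence there is an integer $r\in[r_0,N]$ with
$$\mu(2r)\ge t_0+5\Delta,\qquad\text{where}\quad t_0=\max(\mu(r),(1-\ep)\Lambda),\quad \Delta=\ep^2\Lambda.$$
Let $o$ be the center of a ball which attains $\mu(2r)$. Choose $v\in n^{-1}\mathbb Z\cap[\ep\Lambda,2\ep\Lambda]$ and $R=\lceil4r/\ep\rceil$. This defines $V$.

Let $\mathcal N(y)$ be the number of eigenvalues of $Z-V$ in $[y,\infty)$. Since $V\le\Delta$ on the ball of radius $2r$, we have $\mathcal N(t_0+4\Delta)\ge1$. The compression of $Z-V$ to the complement of the ball of radius $R$ is at most $\Lambda-v\le t_0$. By the min-max principle,
$$\mathcal N(t_0+3\Delta)\le(n+1)^R\le\exp(r/\ep^2).$$

\emph{Step 3: the state.} The interval $[t_0+3\Delta,t_0+4\Delta]$ contains at least $\ep^{-8}/4$ consecutive intervals of length $3\delta$. One of them, say $[\la-3\delta,\la]$, satisfies
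$$\mathcal N(\la-3\delta)\le\exp(4\ep^6r)\,\mathcal N(\la).$$
Let $\rho$ be the spectral projection of $Z-V$ for $[\la,\infty)$, divided by $\mathcal N(\la)$. Choose $t\in n^{-1}\mathbb Z\cap[\la-2\delta,\la-\delta]$ and $h=\lfloor\ep^5r\rfloor$. Since $r\ge r_0$, the conditions \eqref{range} hold.

Now let $I\subseteq S$ be any set of size $\lfloor s/K\rfloor$. Put $A=Z-V-Z_I$, and let $W$ be as in Step 1. Since $\|Z_I\|\le\delta$,
\begin{equation}\label{plateau}
\Tr W\le\mathcal N(\la-3\delta)\le\exp(4\ep^6r)\,\mathcal N(\la).
\end{equation}

We next check \eqref{diag}. The compression of $A$ to any ball of radius $r$ has spectrum in $[-2\Lambda,t_0+\delta]$, and $A$ changes at most $\ell$ coordinates. Therefore $\|(A+2\Lambda)^ke_x\|\le(t_0+\delta+2\Lambda)^k$ for $k=\lfloor r/\ell\rfloor$. Since $t_0+\delta+3\Delta\le t\le\Lambda$, it follows that
$$W(x,x)\le\Big(\frac{t_0+\delta+2\Lambda}{t+2\Lambda}\Big)^{2k}\le(1-\ep^2)^{2k}\le e^{-\ep^2r/\ell}\le(n+1)^{-2h}.$$

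So $I$ contains at most $s/K'$ bad indices, and the sum of the corresponding $D_j$ has norm at most $\beta(s/K')$. For any other $j\in I$, \eqref{plateau} gives
$$|\Tr[\rho WD_jW]|\le2\|\rho\|_2\,\omega_j^{1/2}\le2\exp(-ch/2+2\ep^6r)\le n^{-3},$$
because $\ep^6r\le2\ep h$ and $h\ge\ell^3$. Hence
\begin{equation}\label{first}
\Tr[\rho WZ_IW]\le\beta(s/K')+n^{-2}.
\end{equation}

\emph{Step 4: the perturbation.} Let $\psi$ be a unit eigenvector of $Z-V$ with eigenvalue $\la'\ge\la$, and let $\varphi=(1-W)\psi$. From $(\la'-A)\psi=Z_I\psi$ we get
$$\varphi=(\la'-A)^{-1}(1-W)Z_I\psi,\qquad 0\le(\la'-A)^{-1}(1-W)\le g_{\la,\delta}(A)\le\delta^{-1},$$
where the inverse is taken on the range of $1-W$. Therefore
\begin{align*}
\langle Z_I\psi,\psi\rangle&=\langle WZ_IW\psi,\psi\rangle+2\operatorname{Re}\langle Z_I\psi,\varphi\rangle-\langle Z_I\varphi,\varphi\rangle\\
&\le\langle WZ_IW\psi,\psi\rangle+2\langle g_{\la,\delta}(A)Z_I\psi,Z_I\psi\rangle+\delta^{-2}\beta(s/K)\|Z_I\psi\|^2.
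\end{align*}
We average over the eigenvectors in $\rho$, use \eqref{first}, and then average over $I$. Since $\rho$ does not depend on $I$ and $V\ge0$, the left side becomes $p\Tr[\rho Z]\ge p\la$. This proves \eqref{cav}.
\end{proof}

\subsection{Proof of Lemma \ref{subset}}
\begin{proof}
In the setting of Lemma \ref{cavity}, let $K'\ge K\ge\ell^{21}$. We claim that, with probability at least $1-e^{-N\ell^2}$,
\begin{equation}\label{rec}
\Lambda\le K'\sqrt N+\ell^{20}\beta(s/K)+8K\beta(s/K').
\end{equation}
This is trivial if $s<K$ or $\Lambda<1$. Otherwise, we use Lemma \ref{cavity} with $\ep=\ell^{-2}$.

Let $\Pi_j$ be the projection onto $\{x_j\ne o_j\}$. Since $D_j$ flips $x_j$, we have $D_j=\Pi_jD_j+D_j\Pi_j$. For a unit vector $\psi$ supported within distance $r$ of $o$, this gives
$$\langle Z\psi,\psi\rangle\le2\sum_{j\in S}\|\Pi_j\psi\|\le2\sqrt{rs}.$$
Thus, if the second condition in \eqref{hyp} fails, then $\Lambda\le4\sqrt{r_0s}\le6\ell^7\sqrt{K'N}\le K'\sqrt N$. If the third condition fails, then $\Lambda\le\ell^{20}\beta(s/K)$. If \eqref{hyp} holds, then \eqref{cav} and \eqref{avg} give
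$$\frac\Lambda2\le2K\big(\beta(s/K')+n^{-2}\big)+3\ell^{20}\Big(\frac s\Lambda+\frac\Lambda K\Big).$$
As $3\ell^{20}/K\le1/4$, this implies $\Lambda\le8K\beta(s/K')+1+4\ell^{10}\sqrt s$. So \eqref{rec} holds in all cases.

Now take $\Omega=S$, $Y_j=1$, $K=\ell^{42}$ and $K'=\ell^{126}$. Ordering $S$ first shows that $\sum_{j\in S}X_j$ has the same norm on $\{0,1\}^S$ as on the full cube. The probability that \eqref{rec} fails for some $S\subseteq[1,n]$ is at most $\sum_{s\ge1}n^se^{-s\ell^2}$, which is summable in $n$. Since
$$\ell^{20}K^{-1/2}+8K(K')^{-1/2}\le1/2,$$
induction on $|S|$ gives $\|\sum_{j\in S}X_j\|\le2K'\sqrt{|S|}$.
\end{proof}

\subsection{Proof of Lemma \ref{wick}}
We need a bound for multilinear sums. In this subsection, all $o(1)$ terms are deterministic and uniform in $d\le d_n$. A prime on a sum means that its indices are distinct.

\begin{lem}\label{multi}
Let $1\le d\le d_n$, let $J\subseteq[1,n]$, and fix signs $\tau_1,\dots,\tau_d$. Let $c(j_1,\dots,j_d)$ be coefficients of modulus at most one, which may depend on the fluxes $\theta_{ik}$ with $\{i,k\}\not\subseteq J$. With probability at least $1-e^{-n\ell}$,
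$$\Big\|\sideset{}{'}\sum_{j_1,\dots,j_d\in J}c(j_1,\dots,j_d)\,T_{j_1}^{\tau_1}\cdots T_{j_d}^{\tau_d}\Big\|\le n^{d/2+o(1)},$$
and every subsum in which one index is fixed has norm at most $n^{(d-1)/2+o(1)}$.
\end{lem}

\begin{proof}
By ordering $J$ first and conditioning, we may assume that the coefficients are deterministic. Suppose first that each $j_b$ ranges over a set $J_b$, where $J_1,\dots,J_d$ are disjoint. Let $L=\sqrt n\exp(2\ell^{3/4})$. We show by induction on $d$ that the norm is at most $L^d$, except with probability $f_d$, where
$$f_0=0,\qquad f_d\le nf_{d-1}+2^ne^{-n\ell^2}.$$

Order $J_2\cup\dots\cup J_d$ first and condition on the fluxes inside this set. Write the sum as $L^{d-1}\sum_{j\in J_1}T_j^{\tau_1}Y_j$. By induction, all $Y_j$ are contractions, except with probability $nf_{d-1}$. Apply \eqref{rec} to every $S\subseteq J_1$, with $N=n$ and
$$K=\exp(\ell^{1/3}),\qquad K'=\exp(\ell^{2/3}).$$
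For $\alpha=\ell^{-1/4}$ we have $\ell^{20}K^{-\alpha}+8K(K')^{-\alpha}\le1/2$. Induction on $|S|$ therefore gives $\|Z_S\|\le2K'\sqrt n\,|S|^\alpha\le L$. Since $\|\sum_{j\in J_1}T_j^{\tau_1}Y_j\|\le\|Z_{J_1}\|$, the induction on $d$ is complete.

The general sum is $d^d$ times the average of such sums over all assignments of the elements of $J$ to $J_1,\dots,J_d$. We have $d^dL^d=n^{d/2+o(1)}$ and $d^nf_d\le e^{-n\ell^2/2}$. This proves the first bound.

If $j_b=i$ is fixed, move $T_i^{\tau_b}$ to the left using \eqref{comm}. This only multiplies the coefficients by phases which depend on fluxes involving $i$. The first bound, applied in degree $d-1$ on $J\setminus\{i\}$, and a union bound over $b,i$ finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wick}]
For $0\le m\le d\le d_n$, define $F_0=1$ and
\begin{align*}
F_d&=n^{-d/2}\sideset{}{'}\sum_{j_1,\dots,j_d}X_{j_1}\cdots X_{j_d},\\
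A_{d,m}&=n^{-1-d/2}\sideset{}{'}\sum_{i,j_1,\dots,j_d}X_iX_{j_1}\cdots X_{j_m}X_iX_{j_{m+1}}\cdots X_{j_d}.
\end{align*}
By Lemma \ref{multi}, with high probability $\|F_d\|\le n^{o(1)}$, and the terms of $F_d$ containing any given index have a sum of norm at most $n^{-1/2+o(1)}$. We claim that, with high probability,
\begin{equation}\label{cross}
\|A_{d,m}-q^mF_d\|\le n^{-1/8+o(1)}.
\end{equation}

We first record an orthogonality estimate. Fix a nonempty set $M\subseteq\{1,\dots,d\}$ and functions $h_b\in\{\cos(\cdot)-q,\ \sin(\cdot)\}$ for $b\in M$. For a tuple $\mathbf j=(j_b)_{b\in M}$ of distinct indices, define $y_{\mathbf j}\in\mathbb R^n$ by
$$y_{\mathbf j}(i)=\prod_{b\in M}h_b(\theta_{ij_b})$$
if $i$ does not occur in $\mathbf j$, and $y_{\mathbf j}(i)=0$ otherwise. Then $\|y_{\mathbf j}\|^2\le4^dn$. If $\mathbf j$ and $\mathbf j'$ have different underlying sets, then $\langle y_{\mathbf j},y_{\mathbf j'}\rangle$ is a sum of independent centered variables bounded by $4^d$. By Hoeffding's inequality and a union bound over $e^{O(d_n\ell)}$ choices, with high probability all these inner products satisfy
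\begin{equation}\label{orth}
|\langle y_{\mathbf j},y_{\mathbf j'}\rangle|\le4^d\ell\sqrt n.
\end{equation}
Let $\xi\in\{0,\pm1\}^n$. Suppose that $k$ tuples with different underlying sets satisfy $|\langle\xi,y_{\mathbf j}\rangle|>n^{7/8}$. Adding them with suitable signs and using \eqref{orth}, we find
\begin{equation}\label{few}
k^2n^{7/4}\le4^dn\,(kn+k^2\ell\sqrt n),\qquad\text{hence}\qquad k\le n^{1/4+o(1)}.
\end{equation}

For a partition $[1,n]=I\sqcup J$, let $B_I$ be the part of the sum defining $A_{d,m}$ in which $i\in I$ and all $j_b\in J$, with $q^mX_{j_1}\cdots X_{j_d}$ subtracted from each summand. The average of $2^{d+1}B_I$ over all partitions is $A_{d,m}-q^m(1-d/n)F_d$. So it suffices to bound every $B_I$.

Order $J$ first. The operator $B_I$ preserves the coordinates in $I$, so we fix them and put $\sigma_i=2x_i-1$. By \eqref{comm}, conjugation by $X_i$ multiplies $T_j^\tau$ by
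$$q+(\cos\theta_{ij}-q)+\ii\sigma_i\tau\sin\theta_{ij}.$$
Expanding, we see that $B_I$ is a combination, with coefficients of modulus at most one, of at most $6^d$ operators
$$n^{-d/2}\sideset{}{'}\sum_{j_1,\dots,j_d\in J}\frac{\langle\xi,y_{\mathbf j}\rangle}n\,T_{j_1}^{\tau_1}\cdots T_{j_d}^{\tau_d},\qquad \mathbf j=(j_b)_{b\in M}.$$
Here $M\ne\emptyset$, and $\xi\in\{0,\pm1\}^n$ is supported on $I$.

Let $\mathcal B$ be the set of indices occurring in some tuple $\mathbf j$ from $J$ with $|\langle\xi,y_{\mathbf j}\rangle|>n^{7/8}$. Both $\mathcal B$ and the coefficients depend only on fluxes between $I$ and $J$, so Lemma \ref{multi} applies. Fix $b\in M$. The terms with $j_b\notin\mathcal B$ have coefficients at most $n^{-1/8}$, and contribute at most $n^{-1/8+o(1)}$. The other terms have coefficients at most $2^d$. By the second part of Lemma \ref{multi} and \eqref{few}, they contribute at most
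$$|\mathcal B|\,n^{-1/2+o(1)}\le n^{-1/4+o(1)}.$$
We have used Lemma \ref{multi} only $e^{O(n)}$ times in total, so \eqref{cross} holds with high probability.

Finally, we have the exact identity
$$HF_d=F_{d+1}+\sum_{m=0}^{d-1}A_{d-1,m}.$$
Compare it with \eqref{hermite}, using \eqref{cross}. By Lemma \ref{subset}, the errors grow by a factor at most $(\|H\|+C)^{d_n}=n^{o(1)}$ along the recursion. Hence
$$\|F_d-Q_d(H)\|\le n^{-1/8+o(1)}.$$
Since $\Tr F_d=0$ for $d\ge1$, this gives the second assertion. Also $\|\Phi(F_d)-A_{d,d}\|\le n^{-1/2+o(1)}$, so
$$\|\Phi(Q_d(H))-q^dQ_d(H)\|\le n^{-1/8+o(1)}.$$
By \eqref{hermite}, the coefficients of $x^d$ in the basis $(Q_j)$ have total modulus at most $C^d$. The first assertion follows.
\end{proof}

\subsection{Proof of Lemma \ref{poly}}
\begin{proof}
We begin with the identity
\begin{equation}\label{trace}
\sum_{j\ge0}q^j\int fp_j^2\,d\nu=\frac1{2\pi}\int_{-E}^Ef(x)\sqrt{E^2-x^2}\,dx,\qquad f\in C[-E,E].
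\end{equation}
It suffices to treat $f=F'$ with $F$ a polynomial. Let $a^*$ be the shift with weights $\sqrt{[1]},\sqrt{[2]},\dots$, and put $\mathcal J=a+a^*$ and $\mathcal K=a^*-a$. Then $[\mathcal J,\mathcal K]=2\operatorname{diag}(1,q,q^2,\dots)$ is of trace class. So the left side of \eqref{trace} equals
$$\tfrac12\Tr\big(f(\mathcal J)[\mathcal J,\mathcal K]\big)=\tfrac12\Tr[F(\mathcal J),\mathcal K].$$
The sum of the first $m$ diagonal entries of a commutator of two banded matrices involves only their entries at bounded distance from $(m,m)$. Hence the last trace is unchanged if all weights are replaced by their limit $E/2$. After this replacement, $[\mathcal J,\mathcal K]$ is $E^2/2$ times the projection onto the first basis vector, whose spectral measure for $\mathcal J$ is the semicircle law on $[-E,E]$. This proves \eqref{trace}.

Let $k=\lfloor(\log\ell)^2\rfloor$ and $E'=E+2/\ell$, and let $C_k$ be the Chebyshev polynomial of the first kind. Define
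$$u(x)=\frac{C_k(x/E')}{C_k(\la/E')},\qquad P_0(x)=\frac{1-u(x)}{\la-x},\qquad P=P_0+\delta+\delta^{-3}u^2.$$
The bounds on $\deg P$ and $|P|$ are clear. For $x\le\la-\delta$, we have $g_{\la,\delta}\le P_0+|u|/\delta\le P$. For $x>\la-\delta$, we have $P\ge P_0\ge0$, because $u$ increases on $(E',\infty)$. Thus $P\ge g_{\la,\delta}$.

Put $y=\la'+v$ and $z=\la+v$. Define $w,w'>1$ by
$$y=E(w+1/w)/2,\qquad \la=E'(w'+1/w')/2.$$
Then $w/w'\to1$ uniformly, and $w$ is bounded away from $1$. By \eqref{growth}, there is $\kappa=\kappa(q,\eta)<1$ such that
\begin{equation}\label{kappa}
\sum_{j\le d}|q^jp_j(y)|\le C(d+1)^2\max(1,|q|w)^d\le C(d+1)^2(\kappa w')^d.
\end{equation}
For every polynomial $F$,
$$(\Gamma F)(y)=\sum_{j\le\deg F}q^jp_j(y)\int Fp_j\,d\nu.$$
On $[-E,E]$ we have $|u(x-v)|\le2(w')^{-k}$. By \eqref{kappa}, the term $\delta^{-3}u^2$ therefore contributes $O(\delta^{-3}k^2\kappa^{2k})=o(1)$. In the same way, replacing $P_0(x-v)$ by $1/(z-x)$ in the integrals costs $O(k^2\kappa^k)=o(1)$. We obtain
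\begin{align*}
\big(\Gamma[P(\cdot-v)]\big)(y)&=\sum_{j<k}q^jp_j(y)\int\frac{p_j(x)}{z-x}\,d\nu(x)+o(1)\\
&=\sum_{j<k}q^j\frac{p_j(y)}{p_j(z)}\int\frac{p_j(x)^2}{z-x}\,d\nu(x)+o(1).
\end{align*}
The second equality holds because $p_j$ is orthogonal to the polynomial $(p_j(z)-p_j(x))/(z-x)$.

All zeros of $p_j$ lie in $(-E,E)$, and $0\le y-z\le1/\ell$. Hence $p_j(y)/p_j(z)=1+O(k/\ell)$ for $j<k$. The integrals in the last line are at most $1/\eta$. So, by \eqref{trace}, the expression equals
$$\frac1{2\pi}\int_{-E}^E\frac{\sqrt{E^2-x^2}}{z-x}\,dx+o(1)=\frac{z-\sqrt{z^2-E^2}}2+o(1).$$
The main term decreases in $z$, and $z\ge\la$. This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main2}}
Identify Pauli strings with vectors in $\mathbb F_2^{2m}$, so that commutation is given by the standard symplectic form. The vectors of $P_1,\dots,P_n$ are linearly independent, except with probability at most $2^{n-2m}\le2^{-n}$.

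Given linearly independent $P_1,\dots,P_{j-1}$, the commutation signs of $P_j$ with them are independent and uniform. We can therefore couple the strings with i.i.d. symmetric fluxes $\theta_{ij}\in\{0,\pm\pi\}$ with $q=0$, in such a way that
$$P_iP_j=e^{\ii\theta_{ij}}P_jP_i,\qquad i\ne j,$$
on the event of linear independence.

By \eqref{comm}, the Hermitian unitaries $X_j$ obey the same relations. The $2^n$ ordered products of the $P_j$ are linearly independent, since they are multiples of distinct Pauli strings. So are those of the $X_j$, as one sees by applying them to a basis vector. Hence $X_j\mapsto P_j$ extends to a $*$-isomorphism of the generated algebras, and $n^{-1/2}\sum_jP_j$ has the same spectrum as $H$. Theorem \ref{main2} now follows from Theorem \ref{main1} with $q=0$. \qed

\end{document}
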